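\documentclass[a4paper]{amsart}
\usepackage[colorlinks=true]{hyperref}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Rr}{\mathbb R}
\renewcommand{\d}{\mathrm d}
\newcommand{\Lie}{\mathcal{L}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[The modular class under restriction and reduction]
{The modular class under restriction and reduction: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three main theorems of Caseiro and Fernandes on the
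modular classes of Poisson submanifolds, Poisson quotients and hamiltonian
quotients. All three are deduced from the formula for the determinant of a block
triangular matrix. For hamiltonian quotients two of the three diagonal blocks
cancel, so that neither Dirac geometry nor any computation on the Poisson-Lie
group is needed.
\end{abstract}

\maketitle

\section*{Introduction}

The modular class $\Mod(M)\in H^1_\pi(M)$ of a Poisson manifold records how
hamiltonian flows distort volume (\cite{Koszul,Weinstein}). In \cite{CF}, Caseiro
and Fernandes determined what becomes of this class when one passes to a
submanifold or to a quotient. Their answer consists of three theorems. The purpose
of this note is to prove all three by one elementary argument. The terms appearing
in the statements are defined in the sections where they are proved.

The first theorem compares the relative modular class $\Mod_N(M)$ of a Poisson
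submanifold with its linear holonomy $h_N$.

\begin{thm}
\label{thm:A}
Let $N\subset M$ be a Poisson submanifold and $a$ a cotangent loop over $N$. Then
\[ |\det h_N(a)|=\exp\left(\int_a\Mod_N(M)\right). \]
The determinant is positive if the normal bundle of $N$ is orientable, and in
particular if $M$ and $N$ are orientable, as is assumed in \cite{CF}.
\end{thm}

The other two concern the action of a connected Poisson-Lie group $G$. In each case
there is no natural map between the Poisson cohomologies of $M$ and of the quotient,
but a third space maps to both:
\begin{gather}
H^1_\pi(M)\longleftarrow H^1_{\proj,\pi}(M)\longrightarrow H^1_\pi(M/G),
\label{eq:span:B}\\
H^1_\pi(M)\longleftarrow H^1_{\pi,\proj}(\kappa)\longrightarrow H^1_\pi(M/\!/G).
\label{eq:span:C}
\end{gather}

\begin{thm}
\label{thm:B}
A free and proper Poisson action of $G$ on $M$ determines a class
$\Mod(M,G)\in H^1_{\proj,\pi}(M)$ whose images in \eqref{eq:span:B} are $\Mod(M)$
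and $\Mod(M/G)$.
\end{thm}

\begin{thm}
\label{thm:C}
A free and proper hamiltonian action of $G$ on $M$, with moment map
$\kappa:M\to G^*$, determines a class $\Mod_G(M)\in H^1_{\pi,\proj}(\kappa)$ whose
images in \eqref{eq:span:C} are $\Mod(M)$ and $\Mod(M/\!/G)$.
\end{thm}

In \cite{CF} these results have separate proofs. Theorem \ref{thm:A} is reduced to
the case of a symplectic leaf, which Ginzburg and Golubev \cite{GG} had derived from
Liouville's formula. A version for subalgebroids was later given by Grabowski
\cite{Grabowski}. Theorem \ref{thm:B} is obtained by computing the characteristic
class of a Lie algebroid representation. Theorem \ref{thm:C} is the hardest: one
must show that a suitable modular vector field is tangent to $\kappa^{-1}(e)$, and
then that it has the right projection. These are two different computations in
\cite{CF}, and the first uses the formulas of Evens, Lu and Weinstein \cite{ELW} for
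the modular vector field of a Poisson-Lie group. Caseiro \cite{Caseiro} later gave a
more conceptual treatment of hamiltonian reduction. She develops modular classes of
Dirac maps, identifies a reducible Dirac structure with a pullback Lie algebroid,
and applies the vanishing theorem of \cite{KLW} for pullbacks along submersions.

We use none of these results. A flow that preserves a submanifold $C$ and descends
along a submersion $C\to Q$ has a block triangular differential, with a vertical
block, a base block and a normal block. In Theorem \ref{thm:A} there is no vertical
block, and the normal block is the holonomy. In Theorem \ref{thm:B} there is no
normal block, and the vertical block is the identity. In Theorem \ref{thm:C} the
Poisson tensor makes the vertical and normal blocks dual to each other, so their
determinants cancel. This gives a single identity, of which the tangency is the
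special case $f=0$.

The ingredients are classical. The volumes that we use are those of \cite{CF},
written intrinsically, and splitting a top exterior power along an exact sequence is
a basic tool there and in \cite{KLW}. Our proof of Theorem \ref{thm:A} is the
Liouville argument of \cite{GG}, applied directly to $N$. Our proof of Theorem
\ref{thm:B} isolates the commutation relation that underlies the computation in
\cite{CF}. In symplectic geometry, the cancellation of vertical against normal
volume is familiar from Faddeev's measure for constrained systems \cite{Faddeev} and
from the calculus of half-densities \cite{GS}. The main point of this note is that
this cancellation alone proves Theorem \ref{thm:C}.

Section \ref{sec:densities} contains the one lemma that we need. We apply it to
submanifolds in Section \ref{sec:submanifolds} and to quotients in Section
\ref{sec:reduction}.

\tableofcontents

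\section{Densities and the modular class}
\label{sec:densities}

\subsection{Modular class of a Poisson manifold}

By a \textbf{density} on a vector bundle we mean a smooth positive function $\rho$
on its frames such that $\rho(eA)=|\det A|\,\rho(e)$ for every invertible matrix
$A$. Densities always exist, and any two differ by a factor $e^h$. On a bundle of
rank zero we use the density $1$. A density on a manifold is a density on its
tangent bundle, for instance the absolute value of a volume form.

Suppose that the local flow $\Phi_t$ of a vector field $X$ acts on the bundle. Then
we define the \textbf{divergence} of $X$ relative to $\rho$ by
\[ \Lie_X\rho:=\left.\frac{\d}{\d t}\right|_{t=0}\Phi_t^*\rho=(\Div_\rho X)\,\rho. \]

On a Poisson manifold $(M,\pi)$ we write $X_f=\pi^\sharp\d f=\{f,\cdot\}$, and
$H^1_\pi(M)$ is the space of Poisson vector fields modulo the hamiltonian ones. The
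\textbf{modular vector field} of a density $\mu$ on $M$ is defined by
\[ X_\mu(f)=\Div_\mu X_f,\qquad f\in C^\infty(M). \]
It is a Poisson vector field and satisfies (\cite{Weinstein})
\begin{equation}
\label{eq:change}
X_{e^h\mu}=X_\mu-X_h.
\end{equation}
Its class is the \textbf{modular class} $\Mod(M)\in H^1_\pi(M)$.

\subsection{Divergence along a fibered submanifold}

Let $C\subset M$ be a submanifold and $q:C\to Q$ a submersion. We write
$V=\ker\d q$ for the vertical bundle and $\nu(C)=T_CM/TC$ for the normal bundle.
Densities $\sigma$ on $V$, $\tau$ on $Q$ and $\lambda$ on $\nu(C)$ determine a
density on $T_CM$ by
\begin{equation}
\label{eq:product}
(\sigma\cdot\tau\cdot\lambda)(v,u,w):=\sigma(v)\,\tau(\d q\cdot u)\,\lambda([w]).
\end{equation}
Here $(v,u,w)$ is an \emph{adapted} basis of $T_xM$, meaning that $v$ is a basis of
$V_x$ and $(v,u)$ is a basis of $T_xC$. The definition is consistent because two
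adapted bases differ by a block triangular matrix, whose determinant is the product
of those of its diagonal blocks.

\begin{lem}
\label{lem:div}
Let $\mu$ be a density on $M$ with $\mu|_C=\sigma\cdot\tau\cdot\lambda$. Let $X$ be
a vector field on $M$ that is tangent to $C$ and whose restriction to $C$ is
$q$-related to a vector field $Y$ on $Q$. Then, on $C$,
\[ \Div_\mu X=\Div_\sigma X+(\Div_\tau Y)\circ q+\Div_\lambda X. \]
\end{lem}

\begin{proof}
The local flow $\Phi_t$ of $X$ preserves $C$ and covers the local flow $\Psi_t$ of
$Y$. So it acts on $V$ and on $\nu(C)$, and it takes adapted bases to adapted bases.
By \eqref{eq:product},
$(\Phi_t^*\mu)|_C=\Phi_t^*\sigma\cdot\Psi_t^*\tau\cdot\Phi_t^*\lambda$.
Differentiate at $t=0$.
\end{proof}

The lemma is local on $C$, so $C$ may be an immersed submanifold.

\section{Poisson submanifolds and linear holonomy}
\label{sec:submanifolds}

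Let $N\subset M$ be a Poisson submanifold, possibly immersed. Thus every $X_f$ is
tangent to $N$ and restricts there to $X_{f|_N}$. Choose densities $\mu$ on $M$ and
$\tau$ on $N$. The \textbf{relative modular class} $\Mod_N(M)$ is the class of
\[ Z:=X_\mu|_N-X_\tau\in\Gamma(T_NM) \]
modulo the hamiltonian vector fields of $N$.

The bracket of $1$-forms defines a $T^*_NM$-connection on the conormal bundle
$\nu^*(N)$:
\[ \nabla_\al\be=[\al,\be]=\Lie_{\pi^\sharp\al}\be-i_{\pi^\sharp\be}\d\al. \]
In particular $\nabla_{\d f}=\Lie_{X_f}$, and the same holds for the induced
connections on $\nu(N)$ and on its densities. A \textbf{cotangent path} over $N$ is
a path $a:[0,1]\to T^*_NM$ whose base path $\gamma$ in $N$ satisfies
$\dot\gamma=\pi^\sharp a$. Its \textbf{linear holonomy}
$h_N(a):\nu(N)_{\gamma(0)}\to\nu(N)_{\gamma(1)}$ is parallel transport along $a$.
One sets
\[ \int_aZ:=\int_0^1\langle a(t),Z_{\gamma(t)}\rangle\,\d t. \]
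For a loop this depends only on the class of $Z$, since
$\langle a,X_h\rangle=-\frac{\d}{\d t}h(\gamma(t))$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $C=Q=N$ and $q=\mathrm{id}$, and define $\lambda$ by
$\mu|_N=\tau\cdot\lambda$. Lemma \ref{lem:div}, applied to $X_f$, gives
$\nabla_{\d f}\lambda=\langle\d f,Z\rangle\lambda$. Every covector is the value of
some $\d f$, so $\nabla_\al\lambda=\langle\al,Z\rangle\lambda$ for all
$\al\in T^*_NM$. If $w(t)$ is a parallel frame of $\nu(N)$ along a cotangent path
$a$, it follows that
\[ \frac{\d}{\d t}\log\lambda(w(t))=\langle a(t),Z\rangle,
\qquad\text{hence}\qquad
\frac{\lambda(w(1))}{\lambda(w(0))}=\exp\left(\int_aZ\right). \]
For a loop, the last quotient is $|\det h_N(a)|$. If $\nu(N)$ is oriented, then by
continuity $w(0)$ and $w(1)$ have the same orientation, so $\det h_N(a)>0$.
\end{proof}

The proof also gives the formula for open paths, with the determinant measured by
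$\lambda$.

\section{Poisson actions and reduction}
\label{sec:reduction}

In this section $G$ is a connected Poisson-Lie group with Lie algebra $\gg$, and
$A:G\times M\to M$ is a Poisson action. This means that $A$ is a Poisson map for the
product structure. We denote by $\xi_M$ the infinitesimal generator of $\xi\in\gg$.

\subsection{Reduction: Poisson quotients}
\label{subsec:quotient}

If $F\in C^\infty(M)$ is $G$-invariant, then $F\circ A$ is the function
$(g,x)\mapsto F(x)$, whose hamiltonian vector field is $(0,X_F)$. Since $A$ is a
Poisson map, this vector field is $A$-related to $X_F$. In other words:
\begin{equation}
\label{eq:invariant}
\text{if $F$ is $G$-invariant, then so is $X_F$.}
\end{equation}

Assume that the action is free and proper, with quotient map $\phi:M\to M/G$. By
\eqref{eq:invariant}, invariant functions are closed under the bracket. So $M/G$ is
a Poisson manifold, and $X_{f\circ\phi}$ is $\phi$-related to $X_f$. The space
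$H^1_{\proj,\pi}(M)$ consists of the $\phi$-projectable Poisson vector fields modulo
those of the form $X_{f\circ\phi}$. The maps in \eqref{eq:span:B} send $[X]$ to
$[X]$ and to $[\phi_*X]$.

Fix a basis $\xi_1,\dots,\xi_d$ of $\gg$. The generators $(\xi_i)_M$ form a frame of
$V=\ker\d\phi$. Let $\sigma$ be the density on $V$ that takes the value $1$ on this
frame.

\begin{thm}
\label{thm:quotient}
Let $\tau$ be a density on $M/G$ and let $\mu=\sigma\cdot\tau$. Then $X_\mu$ is
$\phi$-related to $X_\tau$.
\end{thm}

\begin{proof}
Let $F=f\circ\phi$. By \eqref{eq:invariant}, $X_F$ commutes with each $(\xi_i)_M$,
so $\Div_\sigma X_F=0$. Lemma \ref{lem:div}, with $C=M$ and $q=\phi$, gives
$X_\mu(f\circ\phi)=X_\tau(f)\circ\phi$.
\end{proof}

A change of $\tau$ or of the basis multiplies $\mu$ by an invariant function. By
\eqref{eq:change}, the following class is therefore independent of these choices.

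\begin{defn}
The \textbf{modular class of the action} is
$\Mod(M,G):=[X_\mu]\in H^1_{\proj,\pi}(M)$.
\end{defn}

Its images are $[X_\mu]=\Mod(M)$ and $[X_\tau]=\Mod(M/G)$, which proves Theorem
\ref{thm:B}.

\begin{rem}
In \cite{CF} the modular class $\Mod(\phi)$ of the Poisson map $\phi$ is the class
of $\d\phi\cdot X_\mu-X_\tau\circ\phi$. So Theorem \ref{thm:quotient} also proves
their result that $\Mod(\phi)=0$.
\end{rem}

\subsection{Reduction: hamiltonian quotients}
\label{subsec:hamiltonian}

Suppose now that the action is hamiltonian in the sense of Lu \cite{Lu}. Thus there
is a map $\kappa:M\to G^*$, equivariant for the dressing action, such that
\begin{equation}
\label{eq:moment}
\xi_M=\pi^\sharp(\kappa^*\xi^L),\qquad \xi\in\gg=T^*_eG^*,
\end{equation}
where $\xi^L$ is the left-invariant $1$-form extending $\xi$. The dressing action
fixes $e$, so $C:=\kappa^{-1}(e)$ is $G$-invariant. We only assume that $G$ acts
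freely and properly on $C$.

For $x\in C$, freeness and \eqref{eq:moment} show that $(\d_x\kappa)^*$ is
injective. So $C$ is a closed embedded submanifold, and the forms $\kappa^*\xi^L$
span its conormal bundle. Let $q:C\to M/\!/G:=C/G$ be the quotient map and
$V=\ker\d q$. By \eqref{eq:moment} again,
\begin{equation}
\label{eq:iso}
\pi^\sharp:\nu^*(C)\longrightarrow V\quad\text{is an isomorphism.}
\end{equation}

We say that $F\in C^\infty(M)$ \textbf{extends} $f\in C^\infty(M/\!/G)$ if
$F|_C=f\circ q$. Since $C$ is closed, every $f$ has an extension. For
$\al\in\nu^*(C)$ we have $\langle\al,X_F\rangle=-\langle\d F,\pi^\sharp\al\rangle$.
So, by \eqref{eq:iso}, $F$ is an extension of some function exactly when $X_F$ is
tangent to $C$. Such functions are closed under the bracket, and the restriction of
their bracket to $C$ depends only on their restrictions. This is how the reduced
Poisson structure is defined: $\{F,F'\}$ extends $\{f,f'\}$ whenever $F$ and $F'$
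extend $f$ and $f'$. Equivalently:
\begin{equation}
\label{eq:related}
\text{if $F$ extends $f$, then $X_F$ is tangent to $C$ and $q$-related to $X_f$.}
\end{equation}

The space $H^1_{\pi,\proj}(\kappa)$ consists of the Poisson vector fields on $M$
that are tangent to $C$ and have $q$-projectable restriction, modulo the vector
fields $X_F$ in \eqref{eq:related}. The maps in \eqref{eq:span:C} send $[X]$ to
$[X]$ and to $[q_*(X|_C)]$.

Choose a density $\lambda$ on $\nu(C)$. By \eqref{eq:iso}, there is a unique density
$\sigma$ on $V$ such that
\begin{equation}
\label{eq:dual}
\sigma(\pi^\sharp\al)\,\lambda(w)=1
\quad\text{for all dual bases $\al$ of $\nu^*(C)_x$ and $w$ of $\nu(C)_x$.}
\end{equation}
Given a density $\tau$ on $M/\!/G$, the product $\sigma\cdot\tau\cdot\lambda$ does
not depend on $\lambda$. Since $C$ is closed, it extends to a density on $M$.

\begin{thm}
\label{thm:hamiltonian}
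Let $\mu$ be any density on $M$ with $\mu|_C=\sigma\cdot\tau\cdot\lambda$. Then
$X_\mu$ is tangent to $C$, and $X_\mu|_C$ is $q$-related to $X_\tau$.
\end{thm}

\begin{proof}
Let $F$ extend $f$. The local flow $\Phi_t$ of $X_F$ preserves $\pi$ and $C$, so it
takes each pair $(\pi^\sharp\al,w)$ as in \eqref{eq:dual} to another such pair.
Hence $(\Phi_t^*\sigma)(\pi^\sharp\al)\,(\Phi_t^*\lambda)(w)=1$, and differentiating
at $t=0$ we get
\[ \Div_\sigma X_F+\Div_\lambda X_F=0. \]
By \eqref{eq:related}, Lemma \ref{lem:div} applies and gives
\[ X_\mu(F)|_C=X_\tau(f)\circ q. \]
For $f=0$ this says that $X_\mu$ preserves the ideal of functions vanishing on $C$,
so $X_\mu$ is tangent to $C$. For arbitrary $f$ it then says that $X_\mu|_C$ is
$q$-related to $X_\tau$.
\end{proof}

Two such densities $\mu$, for possibly different $\tau$, differ by a factor $e^h$
where $h$ extends a function on $M/\!/G$. By \eqref{eq:change}, the following class
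is therefore independent of all choices.

\begin{defn}
The \textbf{equivariant modular class} is
$\Mod_G(M):=[X_\mu]\in H^1_{\pi,\proj}(\kappa)$.
\end{defn}

Its images are $[X_\mu]=\Mod(M)$ and $[X_\tau]=\Mod(M/\!/G)$, which proves Theorem
\ref{thm:C}.

\subsection{Complements}

Nothing in this subsection is used in the proofs above.

\begin{rem}
Our classes are the ones defined in \cite{CF}. They are represented there by the
modular vector fields of the forms
\[
\frac{\mu_G\wedge\phi^*\tau}
{\langle\mu_G,(\xi_1)_M\wedge\dots\wedge(\xi_d)_M\rangle}
\qquad\text{and}\qquad
\frac{\mu_G\wedge\phi^*\tau\wedge\kappa^*\xi_1^L\wedge\dots\wedge\kappa^*\xi_d^L}
{\langle\mu_G,(\xi_1)_M\wedge\dots\wedge(\xi_d)_M\rangle}.
\]
Here $\mu_G$ is a volume form along the orbits, and $\tau$ is a volume form on $M/G$
in the first case and on $M/\!/G$, extended to $M/G$, in the second. Evaluate on an
adapted basis that starts with the $(\xi_i)_M$. The first form has absolute value
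$\sigma\cdot|\tau|$. Along $C$, the second has absolute value
$\sigma\cdot|\tau|\cdot\lambda$ with
$\lambda=|\kappa^*\xi_1^L\wedge\dots\wedge\kappa^*\xi_d^L|$, and \eqref{eq:dual}
holds by \eqref{eq:moment}.
\end{rem}

The definition of $H^1_{\pi,\proj}(\kappa)$ asks for projectability only along $C$.
One can also arrange it on all of $M$.

\begin{prop}
If $G$ acts freely and properly on $M$, then for every $\tau$ the density $\mu$ in
Theorem \ref{thm:hamiltonian} can be chosen $G$-invariant. In that case $X_\mu$
projects to $M/G$.
\end{prop}

\begin{proof}
Start with any $\mu$ as in the theorem, and let $\xi\in\gg$. Writing $\xi^L$ in
coordinates around $e$ and using \eqref{eq:moment}, we get $\xi_M=\sum_ic_iX_{y_i}$
near $C$, where the functions $c_i$ and $y_i$ are pulled back by $\kappa$ and hence
constant on $C$. Therefore
\[ \Div_\mu\xi_M=\sum_i\bigl(c_iX_\mu(y_i)+X_{y_i}(c_i)\bigr). \]
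This vanishes on $C$, because $X_\mu$ and $X_{y_i}$ are tangent to $C$. As $G$ is
connected, $\mu|_C$ is $G$-invariant.

By properness, $M$ has an invariant density $\mu_0$. Then $\mu|_C=e^h\mu_0|_C$,
where $h$ is a function on the closed submanifold $C/G$ of $M/G$. Extend $h$ to
$M/G$ and replace $\mu$ by $e^{h\circ\phi}\mu_0$, which is invariant. Now if $F$ is
invariant, so is $X_\mu(F)=\Div_\mu X_F$, by \eqref{eq:invariant}. Thus $X_\mu$ is
projectable.
\end{proof}

\begin{rem}
The proof of Theorem \ref{thm:hamiltonian} uses the group only through
\eqref{eq:iso} and \eqref{eq:related}. So it applies to any closed embedded
coisotropic submanifold $C$ such that $\pi^\sharp$ is injective on $\nu^*(C)$ and
the characteristic leaves are the fibers of a surjective submersion.
\end{rem}

\begin{ex}
The injectivity cannot be dropped. Let $M=\Rr^2$ with $\{x,y\}=x$, and let $C$ be
the origin. For $\mu=|\d x\wedge\d y|$ one finds $X_\mu=-\partial/\partial y$. All
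hamiltonian vector fields vanish at the origin, so by \eqref{eq:change} no modular
vector field is tangent to $C$.
\end{ex}

\end{document}
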